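\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Mm}{\mathcal M}
\newcommand{\bA}{\mathbf A}
\newcommand{\simc}{\operatorname{sim}}
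\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Similarity to Hilbert space contractions for time-varying systems:
Sz.-Nagy's theorem with the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(A_k)$ be a sequence of $n\times n$ matrices whose consecutive
products have norm at most $M\ge1$. We prove that there are Hilbertian
norms with $\|x\|\le\|x\|_k\le(2n-1)M\|x\|$ and
$\|A_kx\|_{k+1}\le\|x\|_k$, and that the factor $2n-1$ is optimal for
every $n$. Thus Sz.-Nagy's similarity problem has a positive answer for
weighted shifts with matrix weights, and the Lyapunov part of the Kreiss
matrix theorem holds for time-dependent coefficients. It also follows
that every uniformly stable linear differential equation in $\C^n$ has a
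quadratic Lyapunov function. In infinite dimensions we extend Sz.-Nagy's
theorem on compact operators to uniformly quasi-compact time-varying
systems, including parabolic equations, and we show that our condition
on the singular values is exact. In general the norms must depend on both
the past and the future of the system. Finally, the theorem fails in two
variables: we construct a jointly polynomially bounded pair of commuting
weighted shifts with $2\times2$ weights which is not jointly similar to a
pair of contractions, although all its monomials are uniformly similar to
contractions.
\end{abstract}

%%=====================================================================
\section{Introduction and preliminaries}
%%=====================================================================

\subsection{Power bounded operators and contractions}
A Hilbert space operator $T$ is similar to a contraction precisely when
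there are $K\ge1$ and an operator $Q$ with
\begin{equation}\label{eq:auto}
 I\le Q\le K^2I,\qquad T^*QT\le Q .
\end{equation}
Such a $Q$ is a \emph{Lyapunov operator} for $T$, and the least possible
$K$ is the \emph{similarity constant} $\simc(T)$. Condition
\eqref{eq:auto} forces $\sup_k\|T^k\|\le K$. Sz.-Nagy \cite{SzN} proved
that a compact power bounded operator is similar to a contraction, and
asked whether compactness is needed. Foguel \cite{Foguel} showed that it
is. Pisier \cite{Pisier97}, answering Halmos \cite{Halmos}, showed that
even polynomial boundedness is not enough.

For $n\times n$ matrices, the Kreiss matrix theorem \cite{Kreiss} bounds
$\simc(T)$ in terms of $n$ and $M=\sup_k\|T^k\|$. The best bound of the
form $c_nM$ was found recently by Li and Zhou \cite{LZ}: for $n\ge2$ and
spectral radius less than one, it is $(2n-2)M$.

\subsection{The time-varying problem}
Replace the iteration $x_{k+1}=Tx_k$ by $x_{k+1}=A_kx_k$. Power
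boundedness becomes \emph{uniform stability},
\begin{equation}\label{eq:stable}
 \|A_{t-1}\cdots A_{s+1}A_s\|\le M\qquad(s\le t),
\end{equation}
and Sz.-Nagy's question is whether there are $K$ and operators $Q_k$ with
\begin{equation}\label{eq:lyap}
 I\le Q_k\le K^2I,\qquad A_k^*Q_{k+1}A_k\le Q_k\qquad\text{for all }k.
\end{equation}
For an operator theorist, this asks whether a power bounded weighted
shift is similar to a contraction. In stability theory it asks whether a
uniformly stable linear system has a quadratic Lyapunov function.

The answer is elementary for scalar weights \cite{Shields}. It is also
elementary for exponentially stable systems, where one sums the squared
norms along a trajectory, and for systems whose inverse products are
bounded as well, where one averages them. Under \eqref{eq:stable} alone,
the classical converse theorems give a Lyapunov function by taking a
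supremum or an infimum along trajectories, and the result is not
quadratic; see the survey \cite{Kellett}. Petrovi\'c proved
\eqref{eq:lyap} for commuting normal weights \cite{Petrovic94}. The
closest earlier result is his theorem \cite{Petrovic95} that a
\emph{polynomially} bounded weighted shift with $n\times n$ weights is
similar to a contraction.

Our starting point is Badea's proof of Douglas's conjecture
\cite{Badea}. There a telescoping identity for Blaschke products turns a
Lyapunov operator for $u(T)$ into one for $T$. Applied to a finite
Blaschke product that annihilates a matrix, it gives an explicit solution
of \eqref{eq:auto}. A sequence of matrices has no annihilating function.
We shall find a time-varying substitute for the Blaschke product in the
problem dual to \eqref{eq:lyap}, and estimate it by telescoping trace
norms.

\subsection{Our contribution}
We prove that, for $n\times n$ matrices, \eqref{eq:stable} implies
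\eqref{eq:lyap} with
\[
 K=(2n-1)M
\]
(Theorem~\ref{thm:main}). For operators of rank at most $r$ on arbitrary
Hilbert spaces one may take $K=2rM$ (Corollary~\ref{cor:rank}). Both
factors are optimal (Theorem~\ref{thm:sharp}). Arbitrary dependence on
time therefore raises the constant of Li and Zhou by exactly one.

We then prove \eqref{eq:lyap} whenever the $A_k$ are uniformly
quasi-compact (Theorem~\ref{thm:qc}). This contains Sz.-Nagy's theorem,
and it leads to an exact description of the bounds on singular values
that make \eqref{eq:stable} imply \eqref{eq:lyap}
(Corollary~\ref{cor:exact}). The results carry over to weighted
composition operators, to differential equations and to evolution
families. In particular, $x'=A(t)x$ is uniformly stable if and only if it
has a bounded coercive quadratic Lyapunov function
(Theorem~\ref{thm:ode}). We know of no earlier proof of this converse
theorem.

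The situation for two commuting shifts is different. Pisier
\cite{Pisier98} found two commuting operators, each similar to a
contraction, that have no common Lyapunov operator; his pair is not
jointly polynomially bounded. No such pair exists in finite dimensions
\cite{CM}. Theorem~\ref{thm:pair} gives one made of weighted shifts with
$2\times2$ weights, which moreover satisfies And\^o's inequality with
constant $1+\eps$. Hence neither our theorem nor that of
\cite{Petrovic95} extends to two variables. The example also shows that
the common Lyapunov operator assumed in the simultaneous transfer theorem
of \cite{Badea} cannot be replaced by separate ones, even for a jointly
polynomially bounded pair.

\subsection{Organisation of the paper}
We close this section with the notation, a reduction to finite systems
and the dual problem. Matrices are treated in Section~\ref{sec:main} and
quasi-compact systems in Section~\ref{sec:qc}. Three variants follow in
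Section~\ref{sec:variants}. The counterexamples are in
Section~\ref{sec:negative}, and optimality is proved in
Section~\ref{sec:sharp}.

\subsection{Notation}
Hilbert spaces are complex. For operators, $\|\cdot\|_1$ and
$\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms. The singular
values $s_j(T)=\inf\{\|T-F\|:\rank F<j\}$ satisfy
\begin{equation}\label{eq:fan}
 s_{i+j+1}(ST)\le s_{i+1}(S)\,s_{j+1}(T).
\end{equation}

A \emph{system} is a sequence $\bA=(A_k)_{k\in\Z}$ of bounded operators
$A_k:\Hh_k\to\Hh_{k+1}$. We put $\Phi(s,s)=I$ and
$\Phi(t,s)=A_{t-1}\cdots A_s$ for $s<t$. The least $M\ge1$ in
\eqref{eq:stable} is denoted by $M(\bA)$. A solution of \eqref{eq:lyap}
is a \emph{Lyapunov family with constant $K$}, and $\simc(\bA)$ is the
infimum of the possible constants $K\ge1$, or $\infty$ if there are none.
Clearly $M(\bA)\le\simc(\bA)$. The \emph{weighted shift} of a uniformly
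stable system is the operator $S$ on $\bigoplus_k\Hh_k$ that acts as
$A_k$ on $\Hh_k$; its power bound is $M(\bA)$.

A system is \emph{finite} if its spaces are finite-dimensional and vanish
outside a bounded interval, which we translate to $0\le k\le N$. A
\emph{finite section} of $\bA$ is obtained by choosing integers $p\le q$
and finite-dimensional subspaces $\Ff_k\subset\Hh_k$, $p\le k\le q$, with
$A_k\Ff_k\subset\Ff_{k+1}$ for $p\le k<q$. One restricts these $A_k$ to
$\Ff_k$ and replaces all other spaces and maps by zero. Passing to a
finite section increases neither $M(\bA)$ nor any $s_j(\Phi(t,s))$.

\subsection{Two preliminary results}

\begin{proposition}[Reduction to finite systems]\label{prop:reduction}
Let $\bA$ be a uniformly stable system with weighted shift $S$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\simc(\bA)=\simc(S)$, and the infimum is attained when finite.
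\item $\simc(\bA)$ is the supremum of the similarity constants of the
finite sections of $\bA$.
\item If $A_k^{(j)}\to A_k$ in norm for each $k$, then
$\simc(\bA)\le\liminf_j\simc(\bA^{(j)})$.
\end{enumerate}
\end{proposition}

\begin{proof}
The direct sum of a Lyapunov family is a Lyapunov operator for $S$.
Conversely, the diagonal blocks of a Lyapunov operator for $S$ form a
Lyapunov family. The set of all sequences with $I\le Q_k\le K^2I$ is
compact in the product of the weak operator topologies. Taking cluster
points gives the attainment in (i), and also (iii).

A Lyapunov family compresses to one for each finite section. Conversely,
suppose that every finite section has a Lyapunov family with constant
$K$, and extend each member by the identity on $\Ff_k^\perp$. The
sections are directed by inclusion. For fixed $k$ and $x\in\Hh_k$, the
inequality $\ip{Q_{k+1}A_kx}{A_kx}\le\ip{Q_kx}{x}$ holds for all large
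sections, and hence for a cluster point of this net.
\end{proof}

A finite system always has a Lyapunov family, namely
$Q_k=\sum_{t\ge k}\Phi(t,k)^*\Phi(t,k)$. The next lemma is semidefinite
duality for the optimal one. Its autonomous counterpart is the first step
in \cite{LZ}.

\begin{lemma}[The dual problem]\label{lem:dual}
Let $\bA$ be a finite system with $K=\simc(\bA)>1$. There are positive
operators $X_k,Y_k,Z_k$ on $\Hh_k$, $0\le k\le N$, such that, with
$X_{-1}=0$,
\begin{gather}
 X_k+Z_k=A_{k-1}X_{k-1}A_{k-1}^*+Y_k,\qquad Y_kZ_k=0,\label{eq:balance}\\
 \sum_k\tr Z_k=K^2\sum_k\tr Y_k>0,\label{eq:value}\\
 \|A_kx\|\ge K^{-1}\|x\|\quad\text{for $x$ in the range of $X_k$}.
 \label{eq:slack}
\end{gather}
\end{lemma}

\begin{proof}
Write $\Delta_k(Q)=Q_k-A_k^*Q_{k+1}A_k$, and let $1\le L<K$. The tuples
$(\Delta_k(Q))_{0\le k<N}$ with $I\le Q_k\le L^2I$ form a compact convex
set that misses the cone of positive tuples. By strict separation there
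are $X_k\ge0$, with $X_N=0$ and $\sum_k\tr X_k=1$, such that
$\sum_k\tr X_k\Delta_k(Q)<0$ for all these $Q$. Let $Y_k$ and $Z_k$ be
the positive and negative parts of $X_k-A_{k-1}X_{k-1}A_{k-1}^*$. Then
\eqref{eq:balance} holds, and
\begin{equation}\label{eq:parts}
 \sum_k\tr X_k\Delta_k(Q)=\sum_k\tr Q_k(Y_k-Z_k).
\end{equation}
Taking $Q_k$ equal to $L^2$ on the range of $Y_k$ and to $1$ on its
kernel, we obtain $L^2\sum\tr Y_k<\sum\tr Z_k$.

Now let $L\uparrow K$ and pass to a convergent subsequence. The limit
satisfies \eqref{eq:balance} and $K^2\sum\tr Y_k\le\sum\tr Z_k$. Its
$Y_k$ and $Z_k$ do not all vanish, since $\sum\tr X_k=1$. If $Q$ is a
Lyapunov family with constant $K$, then \eqref{eq:parts} gives
\[
 0\le\sum_k\tr X_k\Delta_k(Q)\le K^2\sum_k\tr Y_k-\sum_k\tr Z_k\le0 .
\]
This proves \eqref{eq:value} and shows that $\Delta_k(Q)X_k=0$. For $x$
in the range of $X_k$ we therefore have
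$\|x\|^2\le\ip{Q_kx}{x}=\ip{Q_{k+1}A_kx}{A_kx}\le K^2\|A_kx\|^2$.
\end{proof}

%%=====================================================================
\section{The similarity theorem for matrices}\label{sec:main}
%%=====================================================================

All spaces in this section are finite-dimensional. Our main estimate is
the following. Its constant does not depend on $N$.

\begin{lemma}[Trace norm estimate]\label{lem:trace}
Let $\Ee_0,\dots,\Ee_{N+1}$ have dimension at most $r$, and let
\begin{equation}\label{eq:U}
 U_k=\begin{pmatrix}a_k&b_k\\c_k&d_k\end{pmatrix}:
 \Ee_{k+1}\oplus\Gg_k\to\Ee_k\oplus\Ff_k\qquad(0\le k\le N)
\end{equation}
be contractions. For $0\le s<t\le N$ put
$\theta_{st}=c_sa_{s+1}\cdots a_{t-1}b_t$, and put $\theta_{st}=0$ for
$s\ge t$. Then the scalar matrix $(\|\theta_{st}\|)_{s,t}$ has norm at
most $2r$ on $\ell^2$.
\end{lemma}

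\begin{proof}
For $-1\le s<t\le N+1$ let
$\Psi_{st}=a_{s+1}\cdots a_{t-1}:\Ee_t\to\Ee_{s+1}$, so that
$\Psi_{t-1,t}=I$. Fix $0\le s<t\le N$, take a singular value
decomposition $\Psi_{st}=\sum_i\sigma_iu_iv_i^*$, and set
\[
 \alpha_{st}=\sum_i\sigma_i\|c_su_i\|^2,\qquad
 \beta_{st}=\sum_i\sigma_i\|b_t^*v_i\|^2 .
\]
Then
$\|\theta_{st}\|\le\sum_i\sigma_i\|c_su_i\|\|b_t^*v_i\|
\le(\alpha_{st}\beta_{st})^{1/2}$.

Since $U_s$ is a contraction,
$\|a_su_i\|\le(1-\|c_su_i\|^2)^{1/2}\le1-\frac12\|c_su_i\|^2$. Hence
\[
 \|\Psi_{s-1,t}\|_1=\|a_s\Psi_{st}\|_1\le\sum_i\sigma_i\|a_su_i\|
 \le\|\Psi_{st}\|_1-\tfrac12\alpha_{st}.
\]
The same argument, applied to $U_t^*$ and the vectors $v_i$, gives
$\|\Psi_{s,t+1}\|_1\le\|\Psi_{st}\|_1-\frac12\beta_{st}$. Both
inequalities telescope:
\[
 \sum_{s<t}\alpha_{st}\le2\|\Psi_{t-1,t}\|_1\le2r\quad(t\text{ fixed}),
 \qquad
 \sum_{t>s}\beta_{st}\le2\|\Psi_{s,s+1}\|_1\le2r\quad(s\text{ fixed}).
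\]
For non-negative numbers $f_s$ and $g_t$, the Cauchy--Schwarz inequality
now yields
\[
 \sum_{s<t}\|\theta_{st}\|f_sg_t
 \le\Bigl(\sum_{s<t}\beta_{st}f_s^2\Bigr)^{1/2}
    \Bigl(\sum_{s<t}\alpha_{st}g_t^2\Bigr)^{1/2}
 \le2r\|f\|_{\ell^2}\|g\|_{\ell^2}.\qedhere
\]
\end{proof}

\begin{remark}[Why the trace norm is used]
If $U_k$ is a fixed unitary and $\Ff_k=\Gg_k=\C$, the $\theta_{st}$ are
the Taylor coefficients of a Blaschke product of degree at most $r$. The
lemma then reduces to an inequality of Boyd and Doyle \cite{BD}. Their
proof, which is used in \cite{LZ}, cuts the power $a^{t-s-1}$ in the
middle. That requires a time scale which does not change with $s$ and
$t$. The proof above cuts $\Psi_{st}$ through its singular values
instead.
\end{remark}

\begin{lemma}[Realisation]\label{lem:real}
Let $\bA$ be a finite system. Suppose that $X_k\ge0$ acts on $\Hh_k$ and
has rank at most $r$, that $X_{-1}=0$, and that $y_k:\Ff_k\to\Hh_k$ and
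$z_k:\Gg_k\to\Hh_k$ satisfy
\begin{equation}\label{eq:subbalance}
 X_k+z_kz_k^*\le A_{k-1}X_{k-1}A_{k-1}^*+y_ky_k^*\qquad(0\le k\le N).
\end{equation}
Then
\begin{equation}\label{eq:real}
 z_t=y_td_t+\sum_{s<t}\Phi(t,s)\,y_s\theta_{st},
\end{equation}
where $\|d_t\|\le1$ and the matrix $(\|\theta_{st}\|)$ has norm at most
$2r$ on $\ell^2$.
\end{lemma}

\begin{proof}
Write $X_k=x_kx_k^*$ with $x_k:\Ee_{k+1}\to\Hh_k$ and
$\dim\Ee_{k+1}\le r$, where $\Ee_0=0$. By Douglas's factorisation lemma
\cite{Douglas}, \eqref{eq:subbalance} provides a contraction $U_k$ as in
\eqref{eq:U} with $(x_k\ \ z_k)=(A_{k-1}x_{k-1}\ \ y_k)\,U_k$. That is,
\[
 x_k=A_{k-1}x_{k-1}a_k+y_kc_k,\qquad z_k=A_{k-1}x_{k-1}b_k+y_kd_k .
\]
The first equation gives
$x_{t-1}=\sum_{s<t}\Phi(t-1,s)y_sc_sa_{s+1}\cdots a_{t-1}$ by induction.
Substitute this in the second and apply Lemma~\ref{lem:trace}.
\end{proof}

\begin{theorem}[Similarity for sequences of matrices]\label{thm:main}
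Let $n\ge1$, and let $\bA$ be a uniformly stable system with
$\dim\Hh_k\le n$ for all $k$. Then
\begin{equation}\label{eq:main}
 \simc(\bA)\le(2n-1)\,M(\bA).
\end{equation}
In particular, every power bounded weighted shift with $n\times n$
weights is similar to a contraction.
\end{theorem}

\begin{proof}
\emph{Reduction.} By Proposition~\ref{prop:reduction}(ii) we may assume
that $\bA$ is finite. Adding zero direct summands to the $A_k$, we may
take $\Hh_k=\C^n$ for $0\le k\le N$. The quantity $M(\bA)$ is continuous
on such systems, so by Proposition~\ref{prop:reduction}(iii) we may also
assume that $A_0,\dots,A_{N-1}$ are invertible. Put $M=M(\bA)$ and
$K=\simc(\bA)$. We may suppose that $K>1$; let $X_k,Y_k,Z_k$ be given by
Lemma~\ref{lem:dual}.

\emph{Lowering the rank.} We move portions of each $Z_t$ to earlier times
until every $X_k$ becomes singular. For an operator $B_k$ on $\Hh_k$
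write $\widetilde B_k=\Phi(k,0)^{-1}B_k(\Phi(k,0)^{-1})^*$. For real
$\tau\in[-1,N]$ put $w_t(\tau)=\min\{1,\max\{0,\tau-t+1\}\}$, and define
\[
 \mathsf Y(k)=\sum_{s\le k}\widetilde Y_s,\qquad
 \mathsf Z(\tau)=\sum_{t=0}^Nw_t(\tau)\widetilde Z_t .
\]
Both functions are non-decreasing, and $\mathsf Z$ is continuous. By
\eqref{eq:balance}, $\mathsf Y(k)-\mathsf Z(k)=\widetilde X_k\ge0$. Let
$\tau_{-1}=-1$ and
\[
 \tau_k=\max\{\tau\in[-1,N]:\mathsf Z(\tau)\le\mathsf Y(k)\}
 \qquad(0\le k\le N).
\]
The sequence $(\tau_k)$ is non-decreasing, $\tau_k\ge k$, and
$\tau_N=N$. If $\tau_k<N$, then $\mathsf Y(k)-\mathsf Z(\tau_k)$ is
singular, for otherwise $\tau_k$ could be increased. Therefore
\[
 X_k'=\begin{cases}
 \Phi(k,0)\bigl(\mathsf Y(k)-\mathsf Z(\tau_k)\bigr)\Phi(k,0)^*,&\tau_k<N,\\
 0,&\tau_k=N,\end{cases}
\]
is positive and has rank at most $n-1$.

Put $p_{kt}=w_t(\tau_k)-w_t(\tau_{k-1})\ge0$. Then $\sum_kp_{kt}=1$ for
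each $t$. Moreover $p_{kt}=0$ for $t<k$, because $\tau_{k-1}\ge k-1$.
Let $y_k=Y_k^{1/2}$, and let $z_k$ be the row
\[
 z_k=\bigl(\sqrt{p_{kt}}\,\Phi(t,k)^{-1}Z_t^{1/2}\bigr)_{k\le t\le N}:
 \ \Gg_k=\bigoplus_{t=k}^N\Hh_t\to\Hh_k .
\]
Then
$z_kz_k^*=\Phi(k,0)(\mathsf Z(\tau_k)-\mathsf Z(\tau_{k-1}))\Phi(k,0)^*$.
We check \eqref{eq:subbalance} for $X_k'$, with $X_{-1}'=0$. If
$\tau_{k-1}=N$, its left-hand side is zero. Otherwise its right-hand side
equals
\[
 \Phi(k,0)\bigl(\mathsf Y(k)-\mathsf Z(\tau_{k-1})\bigr)\Phi(k,0)^*
 \ge X_k'+z_kz_k^* .
\]
Hence \eqref{eq:real} holds with $r=n-1$.

\emph{Conclusion.} On rows $v=(v_t)_{k\le t\le N}:\Gg_k\to\Hh_k$ consider
the norm
\[
 |v|_k=\Bigl(\sum_{t\ge k}\|\Phi(t,k)v_t\|_2^2\Bigr)^{1/2}.
\]
For $s\le k$ and $v:\Gg_k\to\Hh_s$ we have
$|\Phi(k,s)v|_k\le M\|v\|_2$, since $\Phi(t,k)\Phi(k,s)=\Phi(t,s)$. With
$f_s=\|y_s\|_2$ and $g_k=|z_k|_k$, formula \eqref{eq:real} gives
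\[
 g_k\le M\Bigl(f_k+\sum_{s<k}\|\theta_{sk}\|f_s\Bigr),
 \qquad\text{so}\qquad
 \|g\|_{\ell^2}\le M\bigl(1+2(n-1)\bigr)\|f\|_{\ell^2}.
\]
On the other hand, by \eqref{eq:value},
\[
 \sum_kg_k^2=\sum_{k,t}p_{kt}\tr Z_t=\sum_t\tr Z_t=K^2\sum_sf_s^2>0 .
\]
Thus $K\le(2n-1)M$.
\end{proof}

%%=====================================================================
\section{Quasi-compact systems}\label{sec:qc}
%%=====================================================================

By \eqref{eq:slack}, the dual problem involves only the large singular
values of the $A_k$. This removes the dimension from the estimate.

\begin{lemma}[Counting singular values]\label{lem:count}
Let $\bA$ be a finite system, $K=\simc(\bA)$ and $r\ge1$. If
$s_{r+1}(A_k)<1/K$ for every $k$, then $K\le2rM(\bA)$.
\end{lemma}

\begin{proof}
We may assume that $K>1$ and apply Lemma~\ref{lem:dual}. By
\eqref{eq:slack} and the min--max principle, $\rank X_k\le r$. Use
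Lemma~\ref{lem:real} with $y_k=Y_k^{1/2}$ and $z_k=Z_k^{1/2}$, and put
$f_k=\|y_k\|_2$ and $g_k=\|z_k\|_2$. Since $z_t^*y_t=0$,
\[
 g_t^2=\sum_{s<t}\tr\bigl(z_t^*\Phi(t,s)y_s\theta_{st}\bigr)
 \le M(\bA)\sum_{s<t}\|\theta_{st}\|f_sg_t .
\]
Summing over $t$ gives $\|g\|_{\ell^2}\le2rM(\bA)\|f\|_{\ell^2}$, and
\eqref{eq:value} completes the proof.
\end{proof}

\begin{corollary}[Weights of finite rank]\label{cor:rank}
If $\bA$ is uniformly stable and $\rank A_k\le r$ for all $k$, where
$r\ge1$, then $\simc(\bA)\le2rM(\bA)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:count} to the finite sections.
\end{proof}

\begin{theorem}[Sz.-Nagy's theorem for time-varying systems]\label{thm:qc}
Let $\bA$ be a system with $M(\bA)\le M$. Suppose that, for some integers
$r,p\ge1$ and some $0<\delta\le1$,
\begin{equation}\label{eq:qc}
 s_{r+1}\bigl(\Phi(k+p,k)\bigr)\le1-\delta\qquad(k\in\Z).
\end{equation}
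Then $\bA$ has a Lyapunov family. More precisely,
\[
 \simc(\bA)\le b\,(5+2\log b)^{3/2},\qquad
 b=2r\sqrt p\,M^2\delta^{-3/2}.
\]
\end{theorem}

\begin{proof}
The hypotheses pass to finite sections. We may therefore assume that
$\bA$ is finite, so that $K=\simc(\bA)<\infty$.

\emph{Sampling.} Let $m=\lfloor\delta^{-1}\log K\rfloor+1$ and $L=pm$. By
\eqref{eq:fan},
\[
 s_{mr+1}\bigl(\Phi(k+L,k)\bigr)\le(1-\delta)^m\le e^{-\delta m}<1/K .
\]
For each residue class modulo $L$, the operators $\Phi(k+L,k)$ with $k$
in that class form a finite system. Its similarity constant $K'$ is at
most $K$, so the singular value above is less than $1/K'$.
Lemma~\ref{lem:count} gives $K'\le2mrM$. Collecting the residue classes,
we obtain operators $H_k$ with
\[
 I\le H_k\le(2mrM)^2I,\qquad\Phi(k+L,k)^*H_{k+L}\Phi(k+L,k)\le H_k .
\]

\emph{Transfer.} We use the classical transfer through $u(z)=z^L$; see
\cite{Halmos,Badea}. The operators
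$Q_k=\sum_{j=0}^{L-1}\Phi(k+j,k)^*H_{k+j}\Phi(k+j,k)$ satisfy
\[
 Q_k-A_k^*Q_{k+1}A_k=H_k-\Phi(k+L,k)^*H_{k+L}\Phi(k+L,k)\ge0
\]
and $I\le Q_k\le LM^2(2mrM)^2I$. Since $m\le\delta^{-1}(1+\log K)$, it
follows that
\begin{equation}\label{eq:boot}
 K\le2r\sqrt p\,M^2m^{3/2}\le b\,(1+\log K)^{3/2}.
\end{equation}

\emph{Conclusion.} As $1+\log K\le3K^{1/3}$, inequality \eqref{eq:boot}
gives $K\le27b^2$. Insert this bound in the right-hand side of
\eqref{eq:boot}.
\end{proof}

\begin{remark}[On the hypothesis]
Condition \eqref{eq:qc} holds with $p=1$ whenever the $A_k$ lie in a
norm-compact set of compact operators. For a constant sequence we
recover the theorem of \cite{SzN}.
\end{remark}

%%=====================================================================
\section{Three variants of the similarity theorem}\label{sec:variants}
%%=====================================================================

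An \emph{evolution family} over a totally ordered set $J$ is a family
$\Phi(t,s)$, $s\le t$, with $\Phi(s,s)=I$ and
$\Phi(u,t)\Phi(t,s)=\Phi(u,s)$. A Lyapunov family with constant $K$ now
means
\begin{equation}\label{eq:lyapJ}
 I\le Q_t\le K^2I,\qquad\Phi(t,s)^*Q_t\Phi(t,s)\le Q_s\quad(s\le t).
\end{equation}

\subsection{Matrix functions and weighted composition operators}
Let $\mu$ be a $\sigma$-finite measure, and let $\Mm=L^\infty(\mu;M_n)$
act on $L^2(\mu;\C^n)$ by multiplication.

\begin{proposition}\label{prop:param}
An evolution family in $\Mm$ that is bounded by $M$ has a Lyapunov family
in $\Mm$ with constant $(2n-1)M$.
\end{proposition}

\begin{proof}
First let $J=\{t_0<\dots<t_N\}$. Approximate the $\Phi(t_{k+1},t_k)$
uniformly by simple functions on a common finite partition, so closely
that their consecutive products are bounded by $M+\eps$. Apply
Theorem~\ref{thm:main} on each set of the partition, and take a weak-$*$
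cluster point as $\eps\to0$. For general $J$, take a weak-$*$ cluster
point along the net of finite subsets of $J$.
\end{proof}

\begin{theorem}[Weighted composition operators]\label{thm:wco}
Let $a\in\Mm$, and let $U$ be a unitary with $U\Mm U^*=\Mm$. If $T=Ua$
satisfies $\sup_{k\ge0}\|T^k\|\le M$, then \eqref{eq:auto} has a solution
$Q\in\Mm$ with $K=(2n-1)M$.
\end{theorem}

\begin{proof}
The operators $A_k=U^{-k}aU^k\in\Mm$ have
$\Phi(t,s)=U^{-t}T^{t-s}U^s$. Let $(Q_k)$ be given by
Proposition~\ref{prop:param}, and put $R_k=U^kQ_kU^{-k}\in\Mm$. Then
$T^*R_{k+1}T\le R_k$. The mean $R$ of $R_1,\dots,R_N$ therefore satisfies
$I\le R\le K^2I$ and $T^*RT\le R+N^{-1}K^2I$. Take a weak-$*$ cluster
point as $N\to\infty$.
\end{proof}

In dynamical terms, a matrix cocycle with bounded forward products over
an invertible measure-preserving map is non-expanding for a bounded
measurable Riemannian metric. For continuous extremal norms, see
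\cite{BG}.

\begin{example}[Symmetrisers]
Consider $\partial_tu=P(t,D)u$ on $\R^d$, where $P(t,\xi)$ is an
$n\times n$ matrix polynomial in $\xi$ with coefficients locally
integrable in $t$. Suppose that the solution operators, which are Fourier
multipliers, have norm at most $Me^{\omega(t-s)}$ on $L^2$. By
Proposition~\ref{prop:param} there are multipliers
$I\le Q_t(D)\le(2n-1)^2M^2I$ such that
$e^{-2\omega t}\ip{Q_t(D)u(t)}{u(t)}$ is non-increasing for every
solution. Thus every such $L^2$ estimate comes from an energy inequality
with the same $\omega$.
\end{example}

\subsection{Linear differential equations}

\begin{theorem}[Quadratic converse Lyapunov theorem]\label{thm:ode}
Let $J=\R$ or $[0,\infty)$, and let $A:J\to M_n$ be locally integrable.
Suppose that all solutions of $x'=A(t)x$ satisfy
$\|x(t)\|\le M\|x(s)\|$ for $s\le t$. For every $K>(2n-1)M$ there is a
locally absolutely continuous $Q:J\to M_n$ with
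\begin{equation}\label{eq:ode}
 I\le Q\le K^2I,\qquad Q'+A^*Q+QA\le0\quad\text{a.e.}
\end{equation}
If $A$ is continuous, $Q$ is of class $C^1$. If $A$ is bounded, so is
$Q'$.
\end{theorem}

\begin{proof}
Let $\Phi(t,s)$, $s,t\in J$, be the transition matrix.
Proposition~\ref{prop:param} with $\Mm=M_n$ gives a family $(Q_t)$ as in
\eqref{eq:lyapJ}, with constant $K_0=(2n-1)M$. The function
$W(t)=\Phi(t,0)^*Q_t\Phi(t,0)$ is non-increasing, and hence Borel
measurable.

The map $\gamma(t)=t+\int_0^t\|A\|$ is a homeomorphism of $J$. For
$u\ge0$ write $t_u=\gamma^{-1}(\gamma(t)+u)$; Gronwall's inequality gives
$\|\Phi(t,t_u)\|\le e^u$. Choose a smooth $\varphi\ge0$ with support in
$(0,\eps)$ and integral one. The function
$V(\sigma)=\int\varphi(u)W(\gamma^{-1}(\sigma+u))\,du$ is smooth and
non-increasing. Put
\[
 R(t)=\Phi(0,t)^*V(\gamma(t))\Phi(0,t)
 =\int\varphi(u)\,\Phi(t_u,t)^*Q_{t_u}\Phi(t_u,t)\,du .
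\]
Then $e^{-2\eps}I\le R(t)\le Q_t\le K_0^2I$, and
\begin{align*}
 R'+A^*R+RA&=\gamma'(t)\,\Phi(0,t)^*V'(\gamma(t))\Phi(0,t)\\
 &=-\gamma'(t)\int\varphi'(u)\,\Phi(t_u,t)^*Q_{t_u}\Phi(t_u,t)\,du .
\end{align*}
The first expression is non-positive. The second has norm at most
$(1+\|A(t)\|)K_0^2\int|\varphi'|$. So $Q=e^{2\eps}R$ has all the stated
properties when $\eps$ is small.
\end{proof}

\begin{remark}
Conversely, \eqref{eq:ode} implies uniform stability with constant $K$.
For a real equation one may replace $Q$ by its entrywise real part. The
substitution $y=Q^{1/2}x$ leads to $y'=B(t)y$ with $B+B^*\le0$, because
\[
 Q^{1/2}(B+B^*)Q^{1/2}=Q'+A^*Q+QA .
\]
Hence an equation with bounded coefficients is uniformly stable if and
only if a Lyapunov transformation makes it dissipative.
\end{remark}

\subsection{Evolution families in Hilbert space}
For semigroups, similarity to contractions passes from one time to all
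times once the semigroup is quasi-contractive; see Oliva-Maza and Tomilov
\cite{OT}, and compare the atomic singular factor in \cite{Badea}. We
need a time-varying form of this fact. The proof uses a quotient norm in
the manner of Holbrook \cite{Holbrook}.

\begin{theorem}[Quasi-compact evolution families]\label{thm:evol}
Let $\Phi$ be an evolution family over $J=\R$ or $[0,\infty)$ on a
Hilbert space, with $\|\Phi(t,s)\|\le\min\{M,e^{\omega(t-s)}\}$ for some
$M\ge1$ and $\omega\ge0$. If \eqref{eq:qc} holds for the integers
$k\in J$, then $\Phi$ has a Lyapunov family.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:qc}, the system $A_k=\Phi(k+1,k)$ has a Lyapunov
family $(H_k)$ with some constant $K$. Write $\|x\|_k^2=\ip{H_kx}{x}$ and
$\Delta_k=H_k-A_k^*H_{k+1}A_k\ge0$. For $k\le t<k+1$ define
\begin{equation}\label{eq:qt}
 q_t(x)=\inf_\xi\Bigl\{\|\Phi(k+1,t)x\|_{k+1}^2+\ip{\Delta_k\xi}{\xi}
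 +e^{-2\omega(t-k)}\|x-\Phi(t,k)\xi\|^2\Bigr\}.
\end{equation}
This is the squared distance from a linear image of $x$ to a fixed
subspace of a Hilbert space, so it is a Hermitian form.

\emph{Monotonicity.} For $k\le t\le t'<k+1$, using the same $\xi$ shows
that $q_{t'}(\Phi(t',t)x)\le q_t(x)$. The choice $\xi=x$ gives
$q_k(x)\le\|x\|_k^2$ at every integer $k$. Hence
\[
 q_{k+1}(\Phi(k+1,t)x)\le\|\Phi(k+1,t)x\|_{k+1}^2\le q_t(x).
\]

\emph{Bounds.} The choice $\xi=0$ gives $q_t(x)\le(K^2M^2+1)\|x\|^2$. For
arbitrary $\xi$, let $v^2$ be the expression in braces in \eqref{eq:qt},
and let $\zeta=x-\Phi(t,k)\xi$. Then $\|\zeta\|\le e^\omega v$ and
\[
 \|\xi\|\le\|\xi\|_k
 =\bigl(\ip{\Delta_k\xi}{\xi}+\|\Phi(k+1,t)(x-\zeta)\|_{k+1}^2\bigr)^{1/2}
 \le v+KM\|\zeta\| .
\]
Therefore $\|x\|\le M\|\xi\|+\|\zeta\|\le(M+(KM^2+1)e^\omega)v$. A
constant multiple of $(q_t)$ gives the required family.
\end{proof}

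The bound $e^{\omega(t-s)}$ cannot be omitted, since Le Merdy
\cite{LeMerdy} constructed a bounded compact semigroup that is not
similar to a contraction semigroup.

\begin{example}[Parabolic equations]
Let $V\subset\Hh$ be a dense compact embedding of separable
infinite-dimensional Hilbert spaces. Let $a(t;\cdot,\cdot)$ be a
measurable, uniformly bounded family of forms on $V$ with
$\operatorname{Re}a(t;x,x)\ge\alpha\|x\|_V^2-\omega\|x\|^2$, where
$\alpha>0$ and $\omega\ge0$. The associated evolution family satisfies
the energy inequality
\[
 e^{-2\omega(t-s)}\|\Phi(t,s)x\|^2
 +2\alpha\int_s^te^{-2\omega(u-s)}\|\Phi(u,s)x\|_V^2\,du\le\|x\|^2 .
\]
We verify \eqref{eq:qc} by a standard trace argument; compare
\cite{Temam}. Let $\mu_i\uparrow\infty$ be the eigenvalues of
$\|\cdot\|_V^2$ relative to $\|\cdot\|^2$. If $s_j(\Phi(k+1,k))>\frac12$,
there is a $j$-dimensional subspace on which
$\|\Phi(u,k)x\|\ge\frac12e^{-\omega}\|x\|$ for all $u\in[k,k+1]$. For an
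orthonormal basis $(e_i)$ of this subspace, Ky Fan's principle gives
\[
 \sum_i\|\Phi(u,k)e_i\|_V^2\ge\tfrac14e^{-2\omega}(\mu_1+\dots+\mu_j).
\]
Integrating, we find $(\mu_1+\dots+\mu_j)/j\le2e^{4\omega}/\alpha$. This
bounds $j$ independently of $k$. Thus every uniformly stable equation of
this kind has a bounded coercive quadratic Lyapunov functional.
\end{example}

%%=====================================================================
\section{Obstructions}\label{sec:negative}
%%=====================================================================

\subsection{Rank-one perturbations of contractions do not suffice}

\begin{proposition}\label{prop:rankone}
For every $\eps>0$ there is a uniformly stable system with no Lyapunov
family in which each $A_k$ is a contraction plus an operator of rank at
most one and norm at most $\eps$.
\end{proposition}

\begin{proof}
Let $T$ be Foguel's operator and $M_0=\sup_k\|T^k\|$. The constant system
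$(T)$ has no Lyapunov family, since a Banach limit of one would solve
\eqref{eq:auto}. So it has finite sections $T_k:\Ff_k\to\Ff_{k+1}$ with
arbitrarily large similarity constants.

Fix an integer $m\ge M_0/\eps$ and factor each $T_k$ into steps as
follows. The first step is $x\mapsto(x,0)\in\Ff_k\oplus\Ff_{k+1}$. Next
apply $(x,w)\mapsto(x,w+m^{-1}P_jT_kx)$, $m$ times for each coordinate
projection $P_j$ of $\Ff_{k+1}$. The last step is $(x,w)\mapsto w$. Every
step has the required form.

A product of consecutive middle steps is $(x,w)\mapsto(x,w+PT_kx)$ with
$0\le P\le I$. Hence all consecutive products in the new system have norm
at most $(1+M_0)^2M_0$. The old system is obtained from the new one by
sampling, so the similarity constant has not decreased. Finally, place
these finite systems one after another, joined by zero maps.
\end{proof}

\begin{corollary}[Exact condition on the singular values]\label{cor:exact}
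Let $\sigma_1\ge\sigma_2\ge\dots\ge0$ with $\sigma_1>1$. The following
are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every uniformly stable system with $s_j(A_k)\le\sigma_j$ for all
$j$ and $k$ has a Lyapunov family;
\item $\lim_j\sigma_j<1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:qc} if (ii) holds, and
Proposition~\ref{prop:rankone} with $\eps=\sigma_1-1$ if it fails.
\end{proof}

\subsection{One-sided information does not suffice}
For $0<\eta\le1$ put
\begin{equation}\label{eq:G}
 G_\pm=\begin{pmatrix}1&\pm\eta\\0&0\end{pmatrix},\qquad
 \text{so that}\quad G_\alpha G_\beta=G_\beta,\quad
 \|G_\pm\|=\sqrt{1+\eta^2}.
\end{equation}
Every system with values in $\{I,G_+,G_-\}$ is therefore uniformly
stable, and so is every system with values in $\{I,G_+^*,G_-^*\}$.

\begin{lemma}\label{lem:sign}
For each positive definite $Q\in M_2$ there is a sign $\alpha$ such that
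every positive definite $Q'$ with $G_\alpha^*Q'G_\alpha\le Q$ satisfies
\[
 \frac1{Q'_{11}}\ge\frac1{Q_{11}}+\frac{\eta^2}{\|Q\|}.
\]
\end{lemma}

\begin{proof}
Let $e_\pm=(1,\pm\eta)^{\mathsf T}$. Then
$G_\alpha^*Q'G_\alpha=Q'_{11}e_\alpha e_\alpha^*$, so the hypothesis says
that $1/Q'_{11}\ge\ip{Q^{-1}e_\alpha}{e_\alpha}$. The mean of the
right-hand side over the two signs is
$(Q^{-1})_{11}+\eta^2(Q^{-1})_{22}\ge1/Q_{11}+\eta^2/\|Q\|$. Choose the
sign that gives the larger value.
\end{proof}

\begin{proposition}\label{prop:causal}
Let $h\ge0$ be an integer. One cannot assign a Lyapunov family to every
system with values in $\{I,G_+,G_-\}$ in such a way that $Q_k$ depends
only on $k$ and $(A_j)_{j<k+h}$. For systems with values in
$\{I,G_+^*,G_-^*\}$, one cannot do so with $Q_k$ depending only on $k$
and $(A_j)_{j\ge k-h}$.
\end{proposition}

\begin{proof}
Suppose that an assignment of the first kind exists. Put $k_m=m(h+1)$ for
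$m\ge0$. Let $A_{k_m+h}=G_{\alpha_m}$, and let $A_j=I$ at all other
times. Then $Q_{k_m}$ is determined by $\alpha_0,\dots,\alpha_{m-1}$, so
we can choose $\alpha_m$ recursively by applying Lemma~\ref{lem:sign} to
$Q_{k_m}$. For the resulting system,
\[
 1/(Q_{k_m})_{11}\ge m\eta^2/\sup_k\|Q_k\|\qquad(m\ge0).
\]
This is impossible for a bounded and uniformly coercive family.

If $(R_j)$ is a Lyapunov family for $(A_{-j-1}^*)_j$, then
$Q_k=R_{-k}^{-1}$ is bounded, uniformly coercive, and satisfies
$A_k^*Q_{k+1}A_k\le Q_k$. An assignment of the second kind would thus
lead to the same contradiction.
\end{proof}

In particular, no series or average over the forward trajectory alone can
produce the Lyapunov family of Theorem~\ref{thm:main}, even when $n=2$.

\subsection{Two variables: polynomial boundedness does not suffice}

\begin{theorem}[A commuting pair with $2\times2$ weights]\label{thm:pair}
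For every $\eps>0$ there are commuting weighted shifts $S_1,S_2$ on
$\ell^2(\Z^2;\C^2)$, one along each coordinate axis, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|p(S_1,S_2)\|\le(1+\eps)\sup_{\T^2}|p|$ for every polynomial $p$;
\item $\simc(S_1^\mu S_2^\nu)\le3+\eps$ for all integers $\mu,\nu\ge0$;
\item $S_1$ and $S_2$ have no common Lyapunov operator.
\end{enumerate}
\end{theorem}

As in Pisier's example \cite{Pisier97}, polynomial boundedness will come
from a scalar maximal inequality. Let $D_k$, $k\ge0$, be the Fourier
projection of $L^2(\T)$ onto the frequencies in $[2^k,2^{k+1})$. For an
interval of integers $E$, put $D_E=\sum_{k\in E}D_k$. Below, $c$ denotes
absolute constants.

\begin{lemma}[A paraproduct estimate]\label{lem:para}
Let $N\ge1$. For each $k\ge1$, let $\mathcal I_k$ be a family of at most
$N$ disjoint subintervals of $\{0,\dots,k-1\}$. If $|\varphi|\le1$ on
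$\T$ and $g\in L^2(\T)$, then
\[
 \sum_k\sum_{E\in\mathcal I_k}\|D_k(\varphi\,D_Eg)\|_{L^2}^2
 \le cN^{1/2}\|g\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $g$ has only positive frequencies. Since
$\sum_k\|\varphi D_{k-1}g\|^2\le\|g\|^2$, we may also remove $k-1$ from
the interval of $\mathcal I_k$ that contains it. The vector-valued
polynomial $F_k=(D_Eg)_{E\in\mathcal I_k}$ then has its frequencies in
$[1,2^{k-1})$.

Fix $\psi\in C_c^\infty(0,\infty)$ equal to one on $[\frac12,2]$, and put
$\varphi_k(z)=\sum_m\psi(2^{-k}m)\widehat\varphi(m)z^m$. Comparing
frequencies gives $D_k(\varphi D_Eg)=D_k(\varphi_kD_Eg)$. It is therefore
enough to estimate $\sum_k\int|\varphi_k|^2|F_k|^2$.

Let $g^{(m)}$ be the partial sums of the Fourier series of $g$, and put
\[
 Vg(z)=\sup_{m_0<m_1<\cdots}
 \Bigl(\sum_i|g^{(m_{i+1})}(z)-g^{(m_i)}(z)|^4\Bigr)^{1/4}.
\]
The variation norm Carleson theorem \cite{OSTTW} gives
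$\|Vg\|_{L^2}\le c\|g\|_{L^2}$. By H\"older's inequality,
$|F_k|\le N^{1/4}Vg$ pointwise. Moreover $F_k$ is reproduced by a de la
Vall\'ee Poussin kernel bounded by $c2^k(1+2^k|\vartheta|)^{-2}$. Hence,
on each dyadic arc $R$ of normalised length $2^{-k}$,
\[
 \sup_R|F_k|\le cN^{1/4}\inf_Rg^\sharp,
\]
where $g^\sharp$ is the Hardy--Littlewood maximal function of $Vg$.

For such an arc put $\alpha_R=\int_R|\varphi_k|^2$. These numbers satisfy
the Carleson condition $\sum_{R\subset R_0}\alpha_R\le c|R_0|$; see
\cite[Chapter~IV]{Stein}. Indeed, one applies Parseval's identity to the
part of $\varphi$ on $3R_0$, and the decay of the kernels to the rest.
Carleson's embedding lemma and the maximal theorem now give
\[
 \sum_k\int|\varphi_k|^2|F_k|^2
 \le cN^{1/2}\sum_R\alpha_R\inf_R(g^\sharp)^2
 \le cN^{1/2}\|g^\sharp\|_{L^2}^2\le cN^{1/2}\|g\|_{L^2}^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
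\emph{The construction.} Fix $N\ge1$ and take $\eta=N^{-1/3}$ in
\eqref{eq:G}. For $j\ge1$ put $\ell(j)=\lfloor\log_2j\rfloor$, and let
\[
 \Omega=\{(i,j)\in\Z^2:\ j\ge1,\ 0\le i\le\ell(j)<2^N\}.
\]
To $\omega=(i,j)\in\Omega$ attach the interval of integers
$J(\omega)=[i,\ell(j)]$, and let $E(\omega)$ be the smallest dyadic
subinterval of $[0,2^N-1]$ that contains it. The left and right halves of
a dyadic interval $E$ with more than one point are $E^-$ and $E^+$.

Write $(i,j)\preceq(i',j')$ if $i\le i'$ and $j\ge j'$. A lattice point
lying between two points of $\Omega$ in this order belongs to $\Omega$.
If $\omega\preceq\omega'$ in $\Omega$, then
$J(\omega')\subset J(\omega)$, and exactly one case of the following
definition applies:
\[
 \Phi(\omega',\omega)=\begin{cases}
 I,&E(\omega')=E(\omega),\\
 G_+,&J(\omega')\subset E(\omega)^+,\\
 G_-,&J(\omega')\subset E(\omega)^-.\end{cases}
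\]
By \eqref{eq:G},
$\Phi(\omega'',\omega')\Phi(\omega',\omega)=\Phi(\omega'',\omega)$.
Consequently the formula
\[
 S_1^\mu S_2^\nu(e_\omega\otimes x)
 =e_{\omega'}\otimes\Phi(\omega',\omega)x,\qquad
 \omega'=\omega+(\mu,-\nu),
\]
with the value $0$ when $\omega'\notin\Omega$, defines commuting weighted
shifts on $\ell^2(\Omega;\C^2)$.

\emph{The monomials.} Each monomial other than $I$ is a direct sum of
weighted shifts of finite systems with weights in $\{I,G_+,G_-\}$. By
Theorem~\ref{thm:main},
\begin{equation}\label{eq:pair1}
 \simc(S_1^\mu S_2^\nu)\le3\sqrt{1+\eta^2}.
\end{equation}

\emph{A common Lyapunov operator.} Let $I\le Q\le K^2I$ be a Lyapunov
operator for both shifts. For a dyadic interval $E=[a,b]$, let $Q_E$ be
the diagonal block of $Q$ at the point $(a,2^b)$. Then
$G_\pm^*Q_{E^\pm}G_\pm\le Q_E$. Start from $[0,2^N-1]$ and pass $N$ times
to the half selected by Lemma~\ref{lem:sign}. This gives
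$1\ge N\eta^2/K^2$, that is,
\begin{equation}\label{eq:pair2}
 K\ge N^{1/6}.
\end{equation}

\emph{The polynomial bound.} Let $|p|\le1$ on $\T^2$. Let $W_1,W_2$ be
the translations of $\ell^2(\Z^2)$ by $(1,0)$ and $(0,-1)$, and let
$C=p(W_1,W_2)$, which is a contraction. Denote by $P$, $P_E$ and $\Pi_E$
the coordinate projections onto $\Omega$,
$\{\omega\in\Omega:E(\omega)=E\}$ and
$\{\omega\in\Omega:J(\omega)\subset E\}$. Then
\[
 p(S_1,S_2)=\begin{pmatrix}PCP&\eta(\Gamma_+-\Gamma_-)\\
 0&\sum_EP_ECP_E\end{pmatrix},\qquad
 \Gamma_\pm=\sum_{|E|>1}\Pi_{E^\pm}CP_E .
\]
The diagonal entries are contractions, and their difference is
$\Gamma_++\Gamma_-$. Hence
$\|p(S_1,S_2)\|\le1+2\eta(1+\|\Gamma_-\|)$.

Identify $e_{(i,j)}$ with $\zeta^iz^j\in L^2(\T^2)$, and let $D_k$ act in
the variable $z$. Take $g\in\ell^2(\Omega)$. The vector
$D_{E^-}g-\Pi_{E^-}g$ is supported where $i<\min E$, and $C^*$ does not
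increase $i$. Therefore $P_EC^*\Pi_{E^-}g=P_EC^*D_{E^-}g$. Also
$P_E\le D_{E^+}$, and the $P_E$ are mutually orthogonal. It follows that
\[
 \|\Gamma_-^*g\|^2\le\sum_k\ \sum_{E:\,k\in E^+}\|D_kC^*D_{E^-}g\|^2 .
\]
For fixed $k$, the intervals $E^-$ in this sum are disjoint subintervals
of $[0,k-1]$, and there are at most $N$ of them. The operator $C^*$ is
multiplication by a function of modulus at most one. Applying
Lemma~\ref{lem:para} for each $\zeta$ and integrating, we get
$\|\Gamma_-\|\le cN^{1/4}$. Thus
\begin{equation}\label{eq:pair3}
 \|p(S_1,S_2)\|\le1+cN^{-1/12}.
\end{equation}

\emph{Conclusion.} Take the direct sum of these pairs over $N\ge N_0$. It
is realised on $\ell^2(\Z^2;\C^2)$ by translating the sets $\Omega$ far
apart and using zero weights elsewhere. For large $N_0$,
\eqref{eq:pair3} and \eqref{eq:pair1} give (i) and (ii). A common
Lyapunov operator would compress to one for each summand, contradicting
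\eqref{eq:pair2}.
\end{proof}

%%=====================================================================
\section{The optimal constants}\label{sec:sharp}
%%=====================================================================

The extremal examples are detected by a finite Blaschke product. The
constant system in part (ii) below is essentially that of Li and Zhou
\cite{LZ}. Part (i) modifies it by alternating between two norms.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $n,r\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The supremum of $\simc(\bA)/M(\bA)$ over uniformly stable systems
on $\C^n$ is $2n-1$. It is approached by systems of period two.
\item The supremum over uniformly stable systems with $\rank A_k\le r$ is
$2r$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds are Theorem~\ref{thm:main} and
Corollary~\ref{cor:rank}. The case $n=1$ is trivial, so let $n\ge2$.

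\emph{A diagonal model.} For $L>0$ put $\lambda_i=\tanh(2(i-1)L)$ and
$w_j=\tanh((2j-1)L)$, and let
\[
 D=\operatorname{diag}(\lambda_1,\dots,\lambda_n),\qquad
 B(z)=\prod_{j=1}^{n-1}\frac{z-w_j}{1-w_jz}.
\]
Then $B(\lambda_i)=\prod_j\tanh((2i-2j-1)L)\to(-1)^{n-i}$ as
$L\to\infty$. Let $u=(1,\dots,1)$, and define $v$ by $v_n=1$ and
$v_i=2(-1)^{n-i}$ for $i<n$. The tail sums
$\sigma_j=\sum_{i\ge j}v_i$ equal $(-1)^{n-j}$. Summation by parts gives,
for every $m\ge0$,
\begin{equation}\label{eq:abel}
 |\ip{D^mu}{v}|
 =\Bigl|\sigma_1\lambda_1^m
 +\sum_{j\ge2}\sigma_j(\lambda_j^m-\lambda_{j-1}^m)\Bigr|\le1 .
\end{equation}
On the other hand, $\ip{B(D)u}{v}\to\sum_i|v_i|=2n-1$ as $L\to\infty$.

\emph{Proof of \textup{(i)}.} Let $P_u$ and $P_v$ be the orthogonal
projections onto $\C u$ and $\C v$. For $\rho>1$ put
$R_0=I+(\rho^{-1}-1)P_u$ and $R_1=I+(\rho-1)P_v$. With
$\kappa=(\|u\|\|v\|)^{-1}$ we have, uniformly over contractions $F$,
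\begin{equation}\label{eq:asym}
 \|R_1FR_0^{-1}\|=\kappa\rho^2|\ip{Fu}{v}|+O(\rho).
\end{equation}
Define $A_{2k}=R_1R_0^{-1}$ and $A_{2k+1}=R_0DR_1^{-1}$. Every
$\Phi(t,s)$ has the form $R_iD^mR_j^{-1}$, and its norm is at most $\rho$
unless $(i,j)=(1,0)$. By \eqref{eq:abel} and \eqref{eq:asym},
$M(\bA)\le\kappa\rho^2+O(\rho)$.

Let $K=\simc(\bA)$. Taking Banach limits over the even and the odd times,
we obtain a Lyapunov family of period two with constant $K$. The matrix
$T=A_1A_0=R_0DR_0^{-1}$ is a contraction for the norm defined by $Q_0$.
By von Neumann's inequality, so is $B(T)$. Therefore
\[
 K\ge\|A_0B(T)\|=\|R_1B(D)R_0^{-1}\|
 =\kappa\rho^2|\ip{B(D)u}{v}|+O(\rho).
\]
Let $\rho\to\infty$, and then $L\to\infty$.

\emph{Proof of \textup{(ii)}.} Take $n=r+1$ and halve $v_1$. Now
$\sigma_1=0$, so $u\perp v$. The bound \eqref{eq:abel} still holds, and
$\sum_i|v_i|=2r$. With $R=R_0R_1$, formula \eqref{eq:asym} holds for
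$\|RFR^{-1}\|$. The matrix $T=RDR^{-1}$ has rank $r$, since
$\lambda_1=0$. For the constant system $\bA=(T)$ we have
$M(\bA)\le\kappa\rho^2+O(\rho)$ and $\simc(\bA)\ge\|B(T)\|$. We conclude
as before.
\end{proof}

\begin{remark}[Optimality for differential equations]
The factor $2n-1$ is also optimal in Theorem~\ref{thm:ode}. By
Proposition~\ref{prop:reduction}, it is approached by finite systems on
$\C^n$ with $A_0,\dots,A_{N-1}$ invertible. For such a system put
$M=M(\bA)$ and $W(k)=\Phi(k,0)^*\Phi(k,0)$. Interpolate $W$ linearly, and
extend it by constants outside $[0,N]$. Then $W(k)\le M^2W(s)$ for
integers $k\ge s$, and hence $W(t)\le M^2W(s)$ for all $t\ge s$. The
equation with fundamental matrix $W^{1/2}$ thus has stability constant
$M$. At the times $0,\dots,N$ it is unitarily equivalent to the given
system.
\end{remark}

\begin{remark}[What is not determined]
In the examples above $M(\bA)\to\infty$. We do not determine the growth
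of $\simc(\bA)$ in $n$ for a fixed value of $M(\bA)$, and we do not claim
that the bound in Theorem~\ref{thm:qc} is optimal.
\end{remark}

%%=====================================================================
\section{Declaration of AI use}
%%=====================================================================
This paper, including its proofs, was produced by an AI system. It has
not been refereed.

\end{document}
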